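\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\pr}{\operatorname{pr}}

\title{Type I error of the unweighted test under Response Adaptive Block
Randomization (RABR): protection for any number of arms, and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Summary.}
Response Adaptive Block Randomization (RABR) ranks the active arms of a trial at
interim looks and gives larger shares of each block to better ranks. Zhan et al.\
showed that the unweighted one-sided $z$ test keeps its level with one look and two
or three active arms. They stated the same for several looks, and left more arms
unresolved. We prove that with one look the test keeps its level for every number of
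arms and every ordered block vector, and that a Dunnett-type procedure strongly
controls the family-wise error rate. With two or more looks the unrestricted
statement is false, even for two or three arms. For two looks we give a necessary
and sufficient condition on the design. For any number of looks we prove validity
for several families of designs, one of which allows arbitrary numbers of arms,
block vectors and stage sizes. All results are for normal responses and hold in
finite samples.

\medskip
\noindent\textbf{Keywords:} confirmatory adaptive design; Dunnett test; multi-arm
studies; Slepian's inequality; unweighted statistics

\section{Introduction}

Response adaptive randomization steers later subjects of a clinical trial toward the
arms that have done well so far. The final sample sizes then depend on the
responses, and the usual $z$ statistic is no longer standard normal. The level of the
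test can be restored by reweighting the data \cite{chw,rw,gr}. The unweighted test is
simpler, but adaptation can inflate its type I error \cite{ph}. In two-stage,
two-group trials it is known to be safe if the sample size is raised only after a
sufficiently promising interim result \cite{cdl,mp,broberg}. For multi-armed bandits,
sampling rules that favor good arms bias the sample means downward \cite{nie,shin}.
Wang, Chen and Lu \cite{wcl} recently quantified the resulting deflation of the
upper-tailed error rate for stable index rules, as the horizon tends to infinity.

For multi-arm trials of a given finite size, the closest result we know is that of
Zhan et al.\ \cite{zhan}, who introduced the Response Adaptive Block Randomization
(RABR) design. Their Theorem~1 shows that the unweighted test keeps its level with
two active arms and one interim look. Their Theorem~2 asserts this for several looks,
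on the basis of a sketched backward induction, and both theorems are stated to extend
to three active arms. For more than three arms they regard the ordering of the block
vector as insufficient and suggest further constraints.

In this article we show that the obstacle is repeated ranking, and not the number of
arms. With one look, the ordering suffices for any number of arms. With several
looks, it suffices under any one of three conditions (Theorem~\ref{t:main}). Without
a further condition it does not suffice (Theorem~\ref{t:fail}), so the multi-look
statements of \cite{zhan} need to be restricted. For two looks our positive and
negative results meet exactly (Corollary~\ref{c:iff}). We also show that ranking by
sample means removes the failure for two arms, though not for three, and we treat
multiplicity and an unknown variance.

Section~\ref{s:review} recalls the design, and Section~\ref{s:mono} establishes a
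monotonicity property of its sample sizes. The results on error rates are proved in
Section~\ref{s:inf}. Section~\ref{s:case} gives numerical values, and
Section~\ref{s:dis} lists what remains open.

\section{Review of the RABR design}\label{s:review}

There is a placebo group $g=0$ and there are $m\ge2$ active arms $g=1,\dots,m$. The
$i$th subject assigned to group $g$ has response
\[
X_i^{(g)}\sim\mathcal N(\mu_g,\sigma_g^2).
\]
These variables are independent, and we regard them as defined for all $i$, whether
observed or not. Write $\bar X^{(g)}_n$ for the mean of the first $n$ of them. To
\emph{raise} arm $g$ is to add one positive constant to all of its responses, leaving
everything else fixed.

Each group first receives $n_1\ge1$ subjects. The block vector
$\boldsymbol r=(r_0;r_1,\dots,r_m)$ consists of nonnegative integers with
$r_1\ge\dots\ge r_m$. We assume $r_1>r_m$, since otherwise nothing adapts. At each
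look $k=1,\dots,K$ the active arms are ranked by decreasing score, with ties broken
by label. Then $b_k\ge1$ complete blocks are enrolled: the arm in position $j$
receives $b_kr_j$ subjects, and placebo receives $b_kr_0$. We put
\[
t_k=b_1+\dots+b_{k-1},\qquad \Delta=r_1-r_m,\qquad
\gamma=\min\{r_j-r_{j+1}:r_j>r_{j+1}\}.
\]
This is the setting of the theory in \cite{zhan}. The simulations there use a
\emph{sequential version} with a fixed total size. In it the ranking is updated before
each subject, who goes to placebo or to position $j$ with probability proportional to
$r_0$ or $r_j$. We mean the block version unless we say otherwise. In the sequential
version we condition on which subjects go to placebo, a choice that is independent of
the responses. Thus the final placebo size $n_0$ is always a constant.

The \emph{score} of an arm may be any measurable function of its observed responses
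that does not decrease when the arm is raised. The proof in \cite{zhan} uses the
standardized response
\begin{equation}\label{e:score}
n^{1/2}\bar X_n^{(g)}/\sigma_g ,
\end{equation}
where $n$ is the current size of the arm. Other examples are \eqref{e:score} with
$\sigma_g$ replaced by the sample standard deviation, and the sample mean itself.

Let $N^{(g)}$ be the final size of arm $g$, let $\bar X^{(0)}$ be the final placebo
mean, and let $s_0=\sigma_0^2/n_0$. The unweighted test rejects $H_g:\mu_g\le\mu_0$
when
\[
S_g=\frac{\bar X^{(g)}_{N^{(g)}}-\bar X^{(0)}}{(\sigma_g^2/N^{(g)}+s_0)^{1/2}}
\]
exceeds $\Phi^{-1}(1-\alpha)$. For fixed $n$, the variable
\[
T_g(n)=\frac{\bar X^{(g)}_{n}-\bar X^{(0)}-(\mu_g-\mu_0)}{(\sigma_g^2/n+s_0)^{1/2}}
\]
is standard normal. We call a design \emph{conservative} if
\begin{equation}\label{e:cons}
\pr\{T_g(N^{(g)})>c\}\le1-\Phi(c)
\end{equation}
for every active arm $g$, every real $c$, and all means and variances. Under $H_g$ we
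have $S_g\le T_g(N^{(g)})$. In a conservative design the unweighted test therefore
has level $\alpha$ for every $\alpha$, whatever the other arms do. The usual lower
confidence bound for $\mu_g-\mu_0$ is then valid as well.

\section{Designs with monotone sample sizes}\label{s:mono}

Raising an arm cannot worsen its position at the first look. It does change the data
available later, however, so its effect on the final size is not obvious. The
property below is a form of the optimistic sampling of Shin, Ramdas and Rinaldo
\cite{shin}, required only for common shifts. The argument for case (b) follows the
ideas of Nie et al.\ \cite{nie}.

\begin{proposition}\label{p:mono}
In each of the following cases, raising arm $g$ cannot decrease $N^{(g)}$.
\begin{itemize}
\item[(a)] $b_k\gamma\ge(b_{k+1}+\dots+b_K)\Delta$ for all $k<K$. This always holds
when $K=1$.
\item[(b)] Either $m=2$ or $r_2=0$; and either $b_1=\dots=b_K$ or the sequential
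version is used, with its random choices generated as in the proof.
\item[(c)] The design is modified so that the scores at look $k$ use only the first
$n_1+t_kr_m$ responses of each active arm, the number that every arm is sure to have.
\end{itemize}
\end{proposition}

\begin{proof}
We compare the original run of the trial with the run in which $g$ is raised.

(a) Suppose the allocations first differ at look $k$. At that look the other arms have
the same scores in both runs, and the score of $g$ is at least as large in the raised
run. So $g$ moves from a position $j$ to a position $i\le j$, and the arms in positions
$i,\dots,j-1$ each drop by one place. If $r_i=r_j$, no allocation changes. Hence
$r_i-r_j\ge\gamma$, and $g$ gains at least $b_k\gamma$ subjects. At each later look
$l$ it loses at most $b_l\Delta$.

(b) If $g$ has the same size in both runs at some look, then so does every arm. For
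$m=2$ this holds because the total is fixed. For $r_2=0$, each stage not given to $g$
goes to the best of the other arms, so their sizes depend only on the number of such
stages.

Now consider the size of $g$ in the raised run minus its size in the original run.
This difference starts at zero, and at each stage it changes by $0$ or $\pm b_1\Delta$.
When it is zero all sizes agree, so $g$ ranks at least as high in the raised run and
the difference cannot fall. It is therefore never negative.

In the sequential version the same argument applies with steps of size one. For $m=2$
we generate each active assignment as follows, using the same coins in both runs. With
probability $2r_2/(r_1+r_2)$ a fair coin chooses between arms 1 and 2, and otherwise
the subject goes to the leader. This gives the leader the required probability
$r_1/(r_1+r_2)$.

(c) The scores no longer depend on earlier allocations. So $g$ ranks at least as high
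in the raised run at every look.
\end{proof}

\section{Inference procedures}\label{s:inf}

\subsection{Type I error rate in pairwise comparison}

We use Slepian's inequality \cite{slepian}. Suppose two Gaussian vectors have the same
means and variances, and each covariance of the second is at least the corresponding
covariance of the first. Then every set $\{z:z_i\le a_i\text{ for all }i\}$ has at
least as much probability under the second. The next lemma plays the role of Lemma~1 of
\cite{zhan}. It changes the sample size by one subject at a time, which frees the
argument from the number of arms and looks.

\begin{lemma}\label{l:step}
Let $x,y\in[-\infty,\infty]$ and $E=\{\bar X_n^{(g)}>x,\ \bar X^{(0)}>y\}$. For every
real $c$,
\[
\pr\{T_g(n)\le c,\ E\}\le\pr\{T_g(n+1)\le c,\ E\}.
\]
\end{lemma}

\begin{proof}
Consider the Gaussian vector $(T_g(l),-\bar X_n^{(g)},-\bar X^{(0)})$ for
$l\in\{n,n+1\}$. Its means and variances do not depend on $l$, and its last two
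coordinates are independent. With $s=\sigma_g^2/l$, the covariances of the first
coordinate with the other two are
\[
-s/(s+s_0)^{1/2}\qquad\text{and}\qquad s_0/(s+s_0)^{1/2}.
\]
Both increase when $s$ decreases, so Slepian's inequality applies.
\end{proof}

The decision to give arm $g$ an $(n+1)$th subject is made before any response of that
arm beyond the $n$th is seen. Hence the event $\{N^{(g)}>n\}$ is determined by
$\bar X_n^{(g)}$ and a collection $\Xi$. Here $\Xi$ consists of the residuals
$X_i^{(g)}-\bar X_n^{(g)}$ for $i\le n$, the responses of the other active arms, and
any randomization coins. By normality, $\Xi$ is independent of
$(\bar X_n^{(g)},X_{n+1}^{(g)},\bar X^{(0)})$. Averaging over $\Xi$ defines
\[
h_{g,n}(x)=\pr\{N^{(g)}>n\mid\bar X_n^{(g)}=x\}.
\]

\begin{lemma}\label{l:crit}
If $h_{g,n}$ is nondecreasing for every $n\ge n_1$, then \eqref{e:cons} holds for
arm $g$.
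\end{lemma}

\begin{proof}
Write $N=N^{(g)}$ and $N\wedge n=\min(N,n)$. For $l\in\{n,n+1\}$, the independence
just noted gives
\[
\pr\{T_g(l)\le c,\ N>n\}
=\int_0^1\pr\{T_g(l)\le c,\ h_{g,n}(\bar X_n^{(g)})>u\}\,du .
\]
Each set $\{h_{g,n}>u\}$ is an upper half-line, possibly empty or the whole line. By
Lemma~\ref{l:step} with $y=-\infty$,
\begin{align*}
&\pr\{T_g(N\wedge(n+1))\le c\}-\pr\{T_g(N\wedge n)\le c\}\\
&\qquad=\pr\{T_g(n+1)\le c,\ N>n\}-\pr\{T_g(n)\le c,\ N>n\}\ \ge\ 0 .
\end{align*}
Since $N\ge n_1$ and $N$ is bounded, summing over $n\ge n_1$ gives
$\pr\{T_g(N)\le c\}\ge\pr\{T_g(n_1)\le c\}=\Phi(c)$.
\end{proof}

\begin{theorem}\label{t:main}
For any score, the design is conservative in each of the cases (a), (b) and (c) of
Proposition~\ref{p:mono}. In particular, with one look it is conservative for every
$m$ and every $r_1\ge\dots\ge r_m\ge0$. With modification (c) it is conservative for
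every $m$, $K$, $\boldsymbol r$ and $b_1,\dots,b_K$.
\end{theorem}

\begin{proof}
Increasing $\bar X_n^{(g)}$ with $\Xi$ fixed has the same effect on $\{N^{(g)}>n\}$ as
raising arm $g$. By Proposition~\ref{p:mono}, $h_{g,n}$ is nondecreasing, and
Lemma~\ref{l:crit} applies.
\end{proof}

Modification (c) restricts only the data used for ranking. The final test still uses
every response.

\subsection{Inflation under repeated ranking}

Some condition is needed as soon as $K\ge2$. If an arm has a negative mean, additional
subjects tend to lower its score \eqref{e:score}. A narrow win at one look can then
cause a larger loss at the next. To state the result, put
\[
\psi_c(\rho)=\frac{1}{2\pi(1-\rho^2)^{1/2}}\exp\Big\{-\frac{c^2}{2(1-\rho^2)}\Big\}.
\]
By Plackett's identity \cite{plackett}, this is the derivative in $\rho$ of
$\pr(U>c,V>0)$, where $(U,V)$ is standard bivariate normal with correlation $\rho$.

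\begin{theorem}\label{t:fail}
Let $K\ge2$, let all variances equal one, and use the score \eqref{e:score}. Choose $j$
with $r_j-r_{j+1}=\gamma$, and put
\begin{gather*}
\nu=n_1+t_{K-1}r_j,\qquad \rho(n)=\Big\{\frac{\nu}{2n(1+n/n_0)}\Big\}^{1/2},\\
N_{\rm w}=\nu+b_{K-1}r_j+b_Kr_m,\qquad N_{\rm l}=\nu+b_{K-1}r_{j+1}+b_Kr_1 .
\end{gather*}
There is a family of mean vectors with $\mu_j=\mu_0$ along which, for every $c$,
\begin{equation}\label{e:limit}
\pr(S_j>c)\longrightarrow
1-\Phi(c)+\int_{\rho(N_{\rm l})}^{\rho(N_{\rm w})}\psi_c(\rho)\,d\rho .
\end{equation}
Consequently, if $b_{K-1}\gamma<b_K\Delta$, the unweighted test exceeds its nominal
level, for every burn-in size $n_1$ and every $\alpha\in(0,1)$.
\end{theorem}

\begin{proof}
Write $t=t_{K-1}$ and $t'=t_K$. For $k<K$ the function
\[
f_k(x)=\frac{n_1+t_kx}{n_1+t'x}
\]
is strictly decreasing on $x\ge0$. Put $L=1/f_{K-1}(r_j)$ and $L'=1/f_{K-1}(r_{j+1})$,
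and choose $\ell$ with $L'<\ell<L$. Define
\[
\theta_j=\frac1{n_1+tr_j},\qquad \theta_{j+1}=\frac1{n_1+tr_{j+1}},\qquad
\theta_i=\frac{\ell}{n_1+t'r_i}\quad(i\ne j,j+1).
\]
Take $\mu_i=-\lambda\theta_i^{1/2}$ for $i\ge1$, and $\mu_0=\mu_j$. At size $n$, arm $i$
has score
\[
-\lambda(\theta_in)^{1/2}+Z_i(n),\qquad Z_i(n)=n^{1/2}(\bar X_n^{(i)}-\mu_i).
\]
Call $\theta_in$ its \emph{load}. Hold the centered responses fixed and let
$\lambda\to\infty$. For all large $\lambda$ the arms are ranked by increasing load, and
the $Z_i$ matter only between equal loads.

\emph{Looks $k\le K-1$.} Suppose each arm $i$ has so far received $r_i$ subjects per
block. Then arm $j$ has load $Lf_k(r_j)$, arm $j+1$ has load $L'f_k(r_{j+1})$, and any
other arm $i$ has load $\ell f_k(r_i)$. For $i<j$ and $i'>j+1$,
\[
\ell f_k(r_i)<Lf_k(r_j)=\frac{n_1+t_kr_j}{n_1+tr_j}
\le\frac{n_1+t_kr_{j+1}}{n_1+tr_{j+1}}=L'f_k(r_{j+1})<\ell f_k(r_{i'}).
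\]
The middle inequality is strict for $k<K-1$ and is an equality for $k=K-1$. The loads
$\ell f_k(r_i)$ are nondecreasing in $i$, and two of them coincide only if the
corresponding $r_i$ do.

By induction, each arm $i$ receives $r_i$ subjects per block at every look before
$K-1$. At look $K-1$ the same holds for $i\ne j,j+1$. At that look, up to a null set,
arm $j$ receives $r_j$ per block on the event
\[
W=\{Z_j(\nu)>Z_{j+1}(n_1+tr_{j+1})\}
\]
and $r_{j+1}$ per block on $W^c$. Arm $j+1$ receives the other share.

\emph{Look $K$.} Every arm other than $j$ and $j+1$ now has load $\ell$. On $W$, arms
$j$ and $j+1$ have loads $L$ and $L'$. So arm $j$ is ranked last, and
$N^{(j)}=N_{\rm w}$. On $W^c$ their loads are, respectively,
\[
1+\frac{b_{K-1}r_{j+1}}{n_1+tr_j}\le L'\qquad\text{and}\qquad
1+\frac{b_{K-1}r_j}{n_1+tr_{j+1}}\ge L .
\]
So arm $j$ is ranked first, and $N^{(j)}=N_{\rm l}$.

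\emph{The error rate.} By bounded convergence, $\pr(S_j>c)$ tends to
\begin{align*}
&\pr\{T_j(N_{\rm w})>c,\ W\}+\pr\{T_j(N_{\rm l})>c,\ W^c\}\\
&\qquad=1-\Phi(c)+\pr\{T_j(N_{\rm w})>c,\ W\}-\pr\{T_j(N_{\rm l})>c,\ W\}.
\end{align*}
For $n\ge\nu$, the correlation between $T_j(n)$ and
$Z_j(\nu)-Z_{j+1}(n_1+tr_{j+1})$ is $\rho(n)$. Plackett's identity now gives
\eqref{e:limit}. Finally, $N_{\rm l}-N_{\rm w}=b_K\Delta-b_{K-1}\gamma$, the function
$\rho$ is strictly decreasing, and $\psi_c>0$. If $b_{K-1}\gamma<b_K\Delta$, the error
rate therefore exceeds $1-\Phi(c)$ for all large finite $\lambda$.
\end{proof}

Note that $\gamma\le\Delta$, with equality exactly when $r_1,\dots,r_m$ take two
distinct values. Theorems~\ref{t:main} and~\ref{t:fail} thus give the following.

\begin{corollary}\label{c:iff}
Use the score \eqref{e:score}, with any $m\ge2$ and any $n_1$.
\begin{itemize}
\item[(i)] A design with two looks is conservative if and only if
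$b_1\gamma\ge b_2\Delta$.
\item[(ii)] A design with $K\ge2$ equal stages is not conservative if $r_1,\dots,r_m$
take three or more distinct values.
\item[(iii)] A design with $K\ge2$ and $b_K>b_{K-1}$ is not conservative, even for
$m=2$.
\end{itemize}
\end{corollary}

By (iii), Theorem~2 of \cite{zhan} does not hold for arbitrary stage sizes. By (ii), its
extension to three arms fails even for equal stages. On the other hand,
Theorem~\ref{t:main} proves its two-arm statement for equal stages and for the sequential
version.

\subsection{Ranking by sample means}

The construction above uses the fact that a ranking by \eqref{e:score} changes when a
constant is added to all arms. A ranking by sample means does not. For two active arms
this is enough, although $N^{(g)}$ can still decrease when arm $g$ is raised.

\begin{theorem}\label{t:mean}
If $m=2$ and the score is the sample mean, the design is conservative for every $K$,
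$\boldsymbol r$ and $b_1,\dots,b_K$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:crit} and symmetry, it suffices to show that $h=h_{1,n}$ is
nondecreasing. At each look arm 1 either wins or loses. The size $N^{(1)}$ is a function
of this sequence, and it increases when a loss is replaced by a win. If all sequences
give $N^{(1)}>n$, or none does, then $h$ is constant.

Otherwise, partition $\{N^{(1)}>n\}$ according to the shortest initial sequence all of
whose continuations give $N^{(1)}>n$. Fix one such sequence, of length $k$. It
determines the sizes $i_l$ and $i'_l$ of the two arms at the looks $l\le k$. By
minimality it ends with a win, and $i_k\le n$. Given $\bar X_n^{(1)}=x$, the difference
of the two scores at look $l$ is
\[
D_l=x-\mu_2+e_l,\qquad
e_l=(\bar X^{(1)}_{i_l}-\bar X^{(1)}_n)-(\bar X^{(2)}_{i'_l}-\mu_2).
\]
The $e_l$ are centered Gaussian variables whose joint law does not involve $x$. For
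every $l\le k$,
\[
\operatorname{cov}(e_l,e_k)=\sigma_1^2(1/i_k-1/n)+\sigma_2^2/i'_k=:v>0 .
\]
So the differences $D_l-D_k=e_l-e_k$ are independent of $D_k$. The conditional
probability of the sequence is therefore
\[
\int_0^\infty(2\pi v)^{-1/2}\exp\{-(z-x+\mu_2)^2/(2v)\}\,q(z)\,dz .
\]
Here $q(z)$ is the probability that the numbers $z+e_l-e_k$, $l<k$, have the prescribed
signs, and it does not depend on $x$. For each $z>0$ the integrand is nondecreasing in
$x$ on $(-\infty,\mu_2]$. Summing over sequences shows that $h$ is nondecreasing there.

Now partition $\{N^{(1)}\le n\}$ in the same way. Each shortest sequence ends with a
loss, and again $i_k\le n$. The integrals are now over $z<0$, so $1-h$ is nonincreasing
on $[\mu_2,\infty)$. Hence $h$ is nondecreasing on the whole line.
\end{proof}

The theorem does not extend to three arms when the variances may differ.

\begin{proposition}\label{p:three}
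There is a design with $m=3$ and $K=2$, ranked by sample means, that is not
conservative.
\end{proposition}

\begin{proof}
Take $n_1=b_1=1$, $b_2=b$ and $\boldsymbol r=(1;r_1,1,0)$ with $r_1\ge2$. Let
\[
(\mu_0,\mu_1,\mu_2,\mu_3)=(0,0,-1,-\eta),\qquad
(\sigma_0,\sigma_1,\sigma_2,\sigma_3)=(\varepsilon,\varepsilon,1,\varepsilon),
\]
with $\eta>0$. Let $u,u',u''$ be the means of arm 1 at sizes $1$, $2$ and $1+r_1$. Let
$Y,Y',Y''$ be those of arm 2, and let $w=X_1^{(3)}$.

As $\varepsilon\to0$, outside an event of probability $O(\varepsilon^2)$, every
attainable running mean of arm 3 lies below every one of arm 1. Let $(i,j)$ be the
positions of arm 1 at the two looks. Off that event, $(i,j)$ equals
\begin{itemize}
\item $(2,2)$ if $Y>u$ and $Y''>u'$;
\item $(2,1)$ if $Y>u$ and $Y''<u'$;
\item $(1,2)$ if $w<Y<u$ and $Y'>u''$;
\item $(1,1)$ in the remaining cases with $Y<u$.
\end{itemize}
The final size of arm 1 is $N_{ij}=1+r_i+br_j$. Given groups 0, 1 and 3, the
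probabilities of these four cases are sums and differences of normal orthant
probabilities. They have bounded second derivatives in $(u,u',u'',w)$. Let $p_{ij}(x)$
be their values at $u=u'=u''=x$ and $w=-\eta$.

Write $\phi$ for the standard normal density. For $l\le n$,
\[
E\big[\bar X^{(1)}_l\,1\{T_1(n)>c\}\big]=\varepsilon\phi(c)a(n),\qquad
a(n)=(n+n^2/n_0)^{-1/2}.
\]
Case $(i,j)$ involves only means of arm 1 at sizes at most $N_{ij}$. Also $w+\eta$ is
centered and independent of $T_1(n)$. Taylor's formula therefore gives
\[
\pr(S_1>c)=1-\Phi(c)+\varepsilon\phi(c)\,C+O(\varepsilon^2),\qquad
C=\sum_{i,j}a(N_{ij})\,p'_{ij}(0).
\]
It remains to make $C$ positive. We have $\sum p'_{ij}(0)=0$ and $n_0=b+2$. So, as
$b\to\infty$,
\[
b^{1/2}C\to\{2^{-1/2}-(r_1+r_1^2)^{-1/2}\}\,\{p'_{12}(0)+p'_{22}(0)\}.
\]
The first factor is positive. Writing $f$ for densities, the second is at least
\begin{align*}
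&f_Y(0)\pr(Y'>0\mid Y=0)-f_{Y'}(0)\pr(-\eta<Y<0\mid Y'=0)\\
&\qquad-f_Y(0)\pr(Y''>0\mid Y=0)-f_{Y''}(0).
\end{align*}
The first term is a positive constant. The second tends to zero as $\eta\to0$, and the
last two tend to zero as $r_1\to\infty$. Choose $\eta$ small and $r_1$ large, then $b$
large, and finally $\varepsilon$ small.
\end{proof}

\subsection{Family-wise error rate and unknown variance}

In a conservative design each $1-\Phi(S_g)$ is a valid $p$-value. The Bonferroni and
Holm procedures therefore control the family-wise error rate (FWER) strongly. A Dunnett
procedure \cite{dunnett} needs more, because the correlations between the statistics
depend on the random sample sizes. Glimm and Robertson \cite{gr} point out the same
difficulty for reweighted statistics. With one look it is enough to compute the
critical values at the smallest possible arm size.

\begin{theorem}\label{t:dunnett}
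Let $K=1$ and $n_*=n_1+b_1r_m$, with any $m$, $\boldsymbol r$ and score. For every
nonempty set $I$ of active arms, every $c$, and all means and variances,
\begin{equation}\label{e:dunnett}
\pr\Big\{\max_{g\in I}T_g(N^{(g)})>c\Big\}\le\pr\Big\{\max_{g\in I}T_g(n_*)>c\Big\}.
\end{equation}
Hence the step-down Dunnett procedure applied to $S_1,\dots,S_m$ controls the FWER
strongly, if it uses the critical values of a fixed design with $n_*$ subjects per
active arm and $n_0$ on placebo.
\end{theorem}

\begin{proof}
Fix $n\ge n_*$ and let $V$ be the vector with entries $V_i=N^{(i)}\wedge(n+1)$. If
$V_g=n+1$, raising $g$ leaves $V$ unchanged. Indeed, $g$ and all the arms it overtakes
end in positions no worse than the old position of $g$. So each of them has more than
$n$ subjects both before and after.

On each event $\{V=v\}$, pass from the sizes $v_i\wedge n$ to the sizes $v_i$, one arm
$g\in I$ at a time. Only arms with $v_g=n+1$ change. For such an arm, condition on the
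collection $\Xi$ belonging to $g$ and $n$. As $n\ge n_1$, the event $\{V=v\}$ then
depends only on $\bar X_n^{(g)}$, and by the previous paragraph it is an upper
half-line. The requirement that the other statistics in $I$ be at most $c$ takes the form
$\bar X^{(0)}\ge y$. By Lemma~\ref{l:step}, the step cannot decrease the probability
that $V=v$ and all statistics in $I$ are at most $c$.

Summing over $v$ shows that $\pr\{\max_{g\in I}T_g(N^{(g)}\wedge n)\le c\}$ is
nondecreasing in $n\ge n_*$. This proves \eqref{e:dunnett}. If $H_g$ holds for all
$g\in I$, then $S_g\le T_g(N^{(g)})$ for these arms. Each intersection test thus has
level $\alpha$, and the closure principle \cite{mpg} gives the last claim.
\end{proof}

\begin{corollary}\label{c:t}
Suppose all groups have the same unknown variance $\sigma^2$, and $n_0\ge2$. In $S_g$
replace $\sigma$ by the placebo sample standard deviation $\widehat\sigma_0$. The tests
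of Theorems~\ref{t:main}, \ref{t:mean} and~\ref{t:dunnett} keep their levels when
univariate or multivariate $t$ critical values with $n_0-1$ degrees of freedom are used.
\end{corollary}

\begin{proof}
The variable $\widehat\sigma_0$ is independent of the placebo mean, the active arms and
the allocation. Condition on it, and apply \eqref{e:cons} or \eqref{e:dunnett} with
$c\,\widehat\sigma_0/\sigma$ in place of $c$.
\end{proof}

The pooled two-sample variance cannot be used in general. Let $m=2$, $K=b_1=1$,
$n_1\ge2$, $\boldsymbol r=(1;r_1,0)$ and $\alpha<1/2$. Give all groups the mean
$-\lambda$, and rank by \eqref{e:score} with the burn-in standard deviations
$\widehat\sigma_1,\widehat\sigma_2$. In the limit $\lambda\to\infty$, arm 1 loses exactly
on $A=\{\widehat\sigma_1<\widehat\sigma_2\}$, and then gets no more subjects. Given
$\widehat\sigma_1$, both the probability of $A$ and the rejection probability of the
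pooled test at size $n_1$ are strictly decreasing in $\widehat\sigma_1$, and the two
events are conditionally independent. Rejection on $A$ thus has probability above
$\alpha/2$, by an amount free of $r_1$. The probability of rejection on $A^c$ tends to
$\alpha/2$ as $r_1\to\infty$, because the pooled variance is consistent and
$T_1(n_1+r_1)$ is independent of $A$. So the level is exceeded for large $r_1$ and
$\lambda$.

\section{A case study}\label{s:case}

Table~\ref{T:num} evaluates \eqref{e:limit} by quadrature for two block vectors and trial
sizes taken from \cite{zhan}, with normal responses. The first has the 180 subjects of
their case study, with six adaptive blocks split between two looks. For it the
configuration of Theorem~\ref{t:fail} is the global null. The second has the 120 subjects
of their simulation study.

\begin{table}[ht]
\centering
\caption{The limiting error rate \eqref{e:limit} at nominal level $2.5\%$.}
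\label{T:num}
\begin{tabular}{ccccccc}
\toprule
$\boldsymbol r$ & $n_1$ & $(b_1,\dots,b_K)$ & $j$ & $(N_{\rm w},N_{\rm l})$
& Error rate & Conservative\\
\midrule
$(7;7,1)$ & 30 & $(4,2)$ & 1 & $(60,48)$ & 2.39\% & yes\\
$(7;7,1)$ & 30 & $(3,3)$ & 1 & $(54,54)$ & 2.50\% & yes\\
$(7;7,1)$ & 30 & $(2,4)$ & 1 & $(48,60)$ & 2.61\% & no\\
$(7;7,1)$ & 30 & $(1,5)$ & 1 & $(42,66)$ & 2.73\% & no\\
$(8;7,4,1)$ & 15 & $(1,1,1)$ & 2 & $(24,27)$ & 2.56\% & no\\
\bottomrule
\end{tabular}
\end{table}

The inflation in these designs is modest, but it can be larger. Take
$\boldsymbol r=(1;1,0)$, $K=2$ and $b_1=1$, and let $n_1$ and $b_2/n_1$ tend to infinity.
Then $\rho(N_{\rm w})\to2^{-1/2}$ and $\rho(N_{\rm l})\to0$. For independent standard
normal $U$ and $U'$, the right side of \eqref{e:limit} tends to
\[
\pr(U>c,\ U>U')+\alpha/2=(3\alpha-\alpha^2)/2 ,
\]
which is $3.72\%$ when $\alpha=2.5\%$.

These limits are approached when the means are negative and many standard deviations
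from zero. They do not conflict with the null simulations for normal responses in
\cite{zhan}, which use the sequential version and means $0$ and $1$.

\section{Concluding remarks}\label{s:dis}

For the standardized response with known variances, the validity of the unweighted test
is now decided for every block design with one or two looks. One look is always safe, for
any number of arms. Two looks are safe exactly when $b_1\gamma\ge b_2\Delta$. A trial that
needs more looks has a proven guarantee in the cases of Theorems~\ref{t:main}
and~\ref{t:mean}. In particular it can keep any block vector and any schedule by ranking
on the responses that every arm is sure to have.

For three or more looks our classification is incomplete. With equal stages, the only
undecided case is $m\ge3$ with $r_2>0$ and exactly two distinct values among
$r_1,\dots,r_m$, for example $(9;9,1,1)$. With unequal stages there is a gap between
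Proposition~\ref{p:mono}(a) and Theorem~\ref{t:fail}. We have also not decided the
sequential version for $m\ge3$ and $r_2>0$, or the Dunnett test with critical values
computed from the realized sample sizes. Our proofs rely on normality and do not cover
binary endpoints.

\end{document}
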